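\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title[Domination for $SU(p,1)$]{A short proof of Abdulali's domination theorem for $SU(p,1)$}
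\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdulali proved that a complex abelian variety is dominated by abelian
varieties when the real simple factors of its Hodge group are of the form
$SU(p,1)$. We give a short, self-contained proof. Each irreducible effective
Hodge structure in question is a quotient of $M\otimes W^{\otimes r}$, where
$W$ is one fixed Hodge structure of weight one, and $M$ is a multiplicity space
which is effective and of CM-type.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Tate twists of Hodge structures found in the cohomology
of a complex abelian variety $A$. According to Grothendieck's form of the
general Hodge conjecture \cite{Gro}, such a twist should again be found in the
cohomology of a smooth projective variety, provided that it is effective. One
may ask whether that variety can be chosen to be abelian.

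Here a Hodge structure $V$ of weight $n$, with decomposition
$V_{\bC}=\bigoplus_{a+b=n}V^{a,b}$, is \emph{effective} if only types $(a,b)$
with $a,b\geq 0$ occur in it. Its \emph{Tate twist} $V(t)$, for $t\in\bZ$, is
obtained by relabelling the type $(a,b)$ as $(a-t,b-t)$.

Abdulali has shown that the answer is positive for many abelian varieties of
PEL-type \cite{Abd97,AbdIV} and for all those of CM-type \cite{AbdCM}, and that
it is negative in general \cite[Theorem~5.5]{AbdIII}. In \cite{AbdSU} he
obtained a positive answer when every real simple factor of the Hodge group of
$A$ is $SU(p,1)$ with $p>1$. His proof, the only one known to us, decomposes $A$
by means of Kuga fiber varieties and Satake's classification of symplectic
representations. It then follows the Galois conjugates of highest weight modules
through the cohomology of products, uses the Lefschetz group to control the
center of the Hodge group, and finally corrects by a character. We reprove the
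theorem without these steps; see Theorem~\ref{main}. Only the Lie algebra of the
Hodge group matters, and $p\geq1$ may vary from factor to factor.

Two observations make the proof short. Let $\fg$ be the derived Lie algebra of
the Hodge group, and $W$ a rational representation made up of all the
fundamental representations of $\fg$. First, the signs of the eigenvalues of a
single element of $\fg_{\bC}$ define a polarizable Hodge structure of weight one
on $W$ (Proposition~\ref{weightone}). So there is no need to know the rational
form of $\fg$, or the structure of $A$. Second, for the Hodge structure $V$ to
be realized and a suitable minimal $r$, the space $\Hom_{\fg}(W^{\otimes r},V)$
is an effective Hodge structure of CM-type (Theorem~\ref{criterion}). This space
is rational from the outset, and it absorbs the action of the center.

Several ingredients are borrowed. That the exterior powers of the standard
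representation of $SU(p,1)$ give abelian varieties is due to Satake
\cite{Sat65,Sat67}. The shift of Hodge types involved appears in Deligne
\cite[\S2.3]{Del79} and in van Geemen's half twists \cite{vG}. The plan of
combining these abelian varieties with CM ones is from \cite{AbdSU}, as is the
use of extreme weight vectors in Lemma~\ref{cartan}. The CM case,
Proposition~\ref{cm}, is from \cite{AbdCM}. Hodge structures on multiplicity
spaces are familiar from the theory of variations of Hodge structure
\cite[Proposition~1.13]{Del87}. We prove whatever we use of these results.

\begin{notations}
Hodge structures are rational, and modules are finite-dimensional. A Hodge
structure \emph{in the cohomology} of $X$ is a Hodge substructure of some
$H^n(X,\bQ)$. An empty tensor product is the ground field, and a point counts as
an abelian variety of CM-type. Hermitian forms are linear in the second variable.
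\end{notations}

\section{Preliminaries}

\subsection{The Hodge group}\label{hodgegroup}

We collect some standard facts; see \cite[\S3]{Del82}. For a Hodge structure
$V$, let $\theta_V$ be the operator on $V_{\bC}$ which multiplies $V^{a,b}$ by
$(a-b)/2$. It is unchanged by Tate twists, and $i\theta_V$ is real. A subspace
of $V$ is a Hodge substructure if and only if its complexification is stable
under $\theta_V$. The \emph{Hodge group} $G(V)$ is the smallest $\bQ$-subgroup of
$GL(V)$ whose real points contain $\exp(is\theta_V)$ for all $s\in\bR$. It is
connected and preserves every Hodge substructure. The \emph{Weil operator} is
$J=\exp(\pi i\theta_V)$. A \emph{polarization} is a $G(V)$-invariant rational
bilinear form $\psi$ such that $\psi(x,Jy)$ is an inner product on $V_{\bR}$.

Polarizable Hodge structures have reductive Hodge groups, and form a semisimple
category closed under substructures, tensor products, duals and twists. By
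Riemann's theorem, the effective ones of weight one are exactly the $H^1(B,\bQ)$
with $B$ an abelian variety.

Let $A$ be an abelian variety, $H=H^1(A,\bQ)$, and $G(A)=G(H)$. Write
$\Lie G(A)=\fg\oplus\fz$, with $\fg$ semisimple and $\fz$ central, and write
$\theta_H=h+z$ with $h\in i\fg_{\bR}$ and $z\in i\fz_{\bR}$. We keep this
notation throughout. If $V$ is a Tate twist of a Hodge structure in
$H^{\bullet}(A,\bQ)=\bigwedge^{\bullet}H$, then $\fg\oplus\fz$ acts on $V$, and
\begin{equation}\label{thetaV}
	\theta_V=h+z.
\end{equation}

Since $\theta_H$ has eigenvalues $\pm\frac12$, the operator $\ad h$ is
diagonalizable with eigenvalues in $\{0,\pm1\}$. Conjugation by $J=2i\theta_H$
sends an element of $\fg_{\bR}$ to minus its adjoint for the inner product
$\psi(x,Jy)$. It is therefore a Cartan involution of $\fg_{\bR}$. Its fixed
algebra is the centralizer of $h$.

\subsection{Hodge structures of CM-type}

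A polarizable Hodge structure is of \emph{CM-type} if its Hodge group is
commutative. The next result and its proof are essentially those of
\cite[Theorem~3]{AbdCM}.

\begin{proposition}\label{cm}
An irreducible effective Hodge structure $M$ of CM-type and weight $d$ embeds in
$H^d(C,\bQ)$ for some abelian variety $C$ of CM-type.
\end{proposition}

\begin{proof}
If $G(M)$ is trivial, then $M=\bQ(-d/2)$ is the top cohomology of a power of a
CM elliptic curve. Otherwise let $K\subset\End_{\bQ}M$ be the commutative
algebra generated by $\Lie G(M)$. Every $K$-submodule of $M$ is a Hodge
substructure, so $K$ is a field and $\dim_KM=1$. The adjoint involution of a
polarization is $-1$ on $\Lie G(M)$, so it restricts to a nontrivial involution
of $K$. This involution is positive, since $K$ commutes with $J$. Hence $K$ is a
CM field.

For $\sigma\colon K\to\bC$, the $\sigma$-eigenline of $M_{\bC}$ has a type
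$(a_\sigma,a_{\bar\sigma})$, where $a_\sigma,a_{\bar\sigma}\geq0$ and
$a_\sigma+a_{\bar\sigma}=d$. Form CM-types $\Phi_1,\dots,\Phi_d$ of $K$ as
follows: for each pair $\{\sigma,\bar\sigma\}$, put $\sigma$ in $a_\sigma$ of
them and $\bar\sigma$ in the others. Let $C_j$ be an abelian variety of type
$(K,\Phi_j)$. Thus $H_j=H^1(C_j,\bQ)$ is a line over $K$, whose
$\sigma$-eigenline has type $(1,0)$ exactly when $\sigma\in\Phi_j$. Comparing
types gives $M\cong H_1\otimes_K\dots\otimes_KH_d$. This is a quotient, hence a
direct summand, of
$H_1\otimes_{\bQ}\dots\otimes_{\bQ}H_d\subset H^d(C_1\times\dots\times C_d,\bQ)$.
\end{proof}

\section{A criterion for domination}

Following \cite{AbdSU}, call an effective Hodge structure $V$ of weight $n$
\emph{fully twisted} if $V^{n,0}\neq0$. The abelian variety $A$ is
\emph{dominated} by a set $\sX$ of varieties if each irreducible Hodge structure
in the cohomology of $A$ has a fully twisted Tate twist which embeds in the
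cohomology of a member of $\sX$. For $V\neq0$, the twist $V(t)$ is fully twisted
when $t$ is the largest integer making it effective. So to prove domination it
is enough to realize all effective twists.

Because $\ad h$ is diagonalizable with integer eigenvalues, $h$ is
diagonalizable on each irreducible $\fg_{\bC}$-module, with rational eigenvalues
which differ by integers.

\begin{definition}
The \emph{width} of an irreducible $\fg_{\bC}$-module is the difference between
the largest and the smallest eigenvalue of $h$ on it.
\end{definition}

\begin{theorem}\label{criterion}
Let $A$ be an abelian variety. Suppose that there are an abelian variety $B$ and
a representation of $\fg$ on $W=H^1(B,\bQ)$ such that
\begin{enumerate}
\item[(a)] $\theta_W-h$ is a scalar on each isotypic component of the
$\fg_{\bC}$-module $W_{\bC}$;
\item[(b)] for all $r\geq0$, every irreducible $\fg_{\bC}$-module of width $r$
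embeds in $W_{\bC}^{\otimes r}$.
\end{enumerate}
Let $V$ be an effective Tate twist of an irreducible Hodge structure in the
cohomology of $A$, and let $n$ be the weight of $V$. Then $V$ embeds in
$H^n(B^r\times C,\bQ)$ for some $r\geq0$ and some abelian variety $C$ of CM-type.
\end{theorem}

\begin{proof}
Let $r$ be the smallest width of an irreducible $\fg_{\bC}$-submodule of
$V_{\bC}$, and put
\[
	T=W^{\otimes r},\qquad M=\Hom_{\fg}(T,V).
\]
Then $M_{\bC}=\Hom_{\fg_{\bC}}(T_{\bC},V_{\bC})$, which is nonzero by (b).

We first show that $M$ is a Hodge structure of CM-type. Let $Z$ be the center of
$\End_{\fg}W$. By (a), $y=\theta_W-h$ lies in $Z_{\bC}$. We have
$\theta_T=h+y_1+\dots+y_r$, where $y_j$ denotes $y$ acting on the $j$-th factor.
Any $f\in M_{\bC}$ commutes with $h$, so \eqref{thetaV} gives
\begin{equation}\label{thetaM}
	\theta_{\Hom(T,V)}(f)=\theta_V\circ f-f\circ\theta_T
	=z\circ f-f\circ(y_1+\dots+y_r).
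\end{equation}
Now $\fz$ acts on $M$ through $V$, and $r$ copies of $Z$ act on $M$ through the
factors of $T$. Together they generate a commutative algebra
$R\subset\End_{\bQ}M$, and the operator \eqref{thetaM} on $M_{\bC}$ belongs to
$R_{\bC}$. Hence $M$ is a Hodge substructure of $\Hom(T,V)$, and $G(M)$ lies in
the group of units of $R$. Thus $M$ is polarizable of weight $n-r$, and of
CM-type.

Next we show that $M$ is effective. Let $0\neq f\in M^{a,b}$. The module
$T_{\bC}$ is a sum of tensor products of irreducible submodules of $W_{\bC}$, and
by (a), $\theta_T-h$ is a scalar on each such product. In one of these products
choose an irreducible submodule $U$ with $f(U)\neq0$. Then $f$ embeds $U$ in
$V_{\bC}$, so $U$ has width at least $r$. Therefore $\theta_T$ preserves $U$, and
its extreme eigenvalues on $U$ differ by at least $r$. But all eigenvalues of
$\theta_T$ lie in $[-r/2,r/2]$. So $U$ contains nonzero vectors of types $(r,0)$
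and $(0,r)$. Their images under $f$ are nonzero, of types $(a+r,b)$ and
$(a,b+r)$. Since $V$ is effective, $b\geq0$ and $a\geq0$.

Finally, let $M_0$ be an irreducible Hodge substructure of $M$. Evaluation is a
nonzero morphism of Hodge structures $T\otimes M_0\to V$. It is surjective
because $V$ is irreducible, and it splits by semisimplicity.
Proposition~\ref{cm} and the K\"unneth formula now give
\[
	V\hookrightarrow T\otimes M_0
	\hookrightarrow H^1(B,\bQ)^{\otimes r}\otimes H^{n-r}(C,\bQ)
	\subset H^n(B^r\times C,\bQ).\qedhere
\]
\end{proof}

\section{The case of $SU(p,1)$}

Assume now that each simple factor of $\fg_{\bR}$ is isomorphic to $\su(p,1)$,
for some $p\geq1$ depending on the factor. We verify conditions (a) and (b).

Consider one factor, and put $m=p+1$. Realize it as the special unitary Lie
algebra of the form $|x_1|^2-|x_2|^2-\dots-|x_m|^2$ on $\bC^m$. All Cartan
involutions are conjugate, so by \S\ref{hodgegroup} we may suppose that the
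centralizer of $h$ in this factor is
$\mathfrak s(\mathfrak u(1)\oplus\mathfrak u(p))$. The component of $ih$ is
central in this subalgebra. Hence the component of $h$ is
\[
	c\,\bigl(\diag(1,0,\dots,0)-\tfrac1m I\bigr)
\]
for a real $c\neq0$. As $c$ is an eigenvalue of $\ad h$, it equals $\pm1$.
Complex conjugation of matrices is an automorphism of the real factor which
changes the sign of the component of $ih$, so we may suppose that $c=1$.

The \emph{fundamental modules} of $\fg_{\bC}$, those whose highest weight is a
fundamental weight, are the modules $F=\bigwedge^k\bC^m$ of the various factors,
with $1\leq k\leq m-1$. Write $F=F^+\oplus F^-$, where $F^+$ is spanned by the
standard basis vectors $e_{j_1}\wedge\dots\wedge e_{j_k}$ which involve $e_1$,
and $F^-$ by the others. Then
\begin{equation}\label{eigen}
	h=1-\frac km>0\ \text{ on }F^+,\qquad h=-\frac km<0\ \text{ on }F^-.
\end{equation}
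Equip $F$ with $(-1)^{k-1}$ times the hermitian form induced from $\bC^m$. This
form is $\fg_{\bR}$-invariant, positive definite on $F^+$ and negative definite
on $F^-$, and these two subspaces are orthogonal.

\begin{proposition}\label{weightone}
There are an abelian variety $B$ and a representation of $\fg$ on
$W=H^1(B,\bQ)$ such that $W_{\bC}$ contains every fundamental module, and
condition \textup{(a)} holds.
\end{proposition}

\begin{proof}
Choose a number field $E$ over which $\fg$ splits. Let $W$ be the direct sum of
the fundamental modules of $\fg_E$, regarded as a vector space over $\bQ$. Then
$W_{\bC}=\bigoplus_{\sigma\colon E\to\bC}W\otimes_{E,\sigma}\bC$, and each
summand is the sum of the fundamental modules of
$\fg_E\otimes_{E,\sigma}\bC=\fg_{\bC}$. So $W_{\bC}$ is a direct sum of
fundamental modules $F$, and all of them occur.

Put $W^{1,0}=\bigoplus F^+$ and $W^{0,1}=\bigoplus F^-$. By \eqref{eigen}, these
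are the sums of the eigenspaces of $h$ with positive and with negative
eigenvalue. Since $ih$ is real, they are complex conjugate, and so they define a
Hodge structure of weight one. On each copy of $\bigwedge^k\bC^m$ we have
$\theta_W-h=\frac km-\frac12$, which gives (a).

By Riemann's theorem it remains to polarize $W$. Let $\varphi$ be the orthogonal
sum of the hermitian forms on the summands $F$. The imaginary part of $\varphi$
restricts to a $\fg_{\bR}$-invariant alternating form $\psi$ on $W_{\bR}$. If
$x=u+\bar u$ with $0\neq u\in W^{1,0}$, then $Jx=iu-i\bar u$, and
\[
	\psi(x,Jx)=\varphi(u,u)-\varphi(\bar u,\bar u)>0.
\]
This positivity is an open condition on $\psi$, and the invariant alternating
forms are the solutions of a system of linear equations over $\bQ$. We may
therefore replace $\psi$ by a rational form with the same properties. Invariance
under $h$ shows that eigenvectors of $h$ are $\psi$-orthogonal unless their
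eigenvalues add up to zero. Hence $W^{1,0}$ and $W^{0,1}$ are isotropic, and
$\psi$ is a polarization.
\end{proof}

\begin{lemma}\label{cartan}
An irreducible $\fg_{\bC}$-module $U$ of width $r$ embeds in a tensor product of
$r$ fundamental modules.
\end{lemma}

\begin{proof}
Write the highest weight of $U$ as the sum of the highest weights of fundamental
modules $F_1,\dots,F_s$, with repetitions allowed. Then $U$ is isomorphic to the
submodule of $P=F_1\otimes\dots\otimes F_s$ generated by the tensor product $v$
of the highest weight vectors $e_1\wedge\dots\wedge e_k$. We must show that
$s=r$.

By \eqref{eigen}, the largest and smallest eigenvalues of $h$ on $P$ differ by
$s$, and are attained on $\bigotimes F_j^+$ and $\bigotimes F_j^-$. The vector
$v$ lies in $\bigotimes F_j^+$. The submodule it generates is stable under the
group $\prod SL_m(\bC)$ with Lie algebra $\fg_{\bC}$. An element of this group
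which reverses each basis $e_1,\dots,e_m$, up to scalars, carries $v$ into
$\bigotimes F_j^-$, because $k<m$ for each $F_j$. So both extreme eigenvalues
occur in $U$, and $r=s$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a complex abelian variety, and $\fg$ the Lie algebra of the derived
group of its Hodge group. Suppose that every simple factor of $\fg_{\bR}$ is of
the form $\su(p,1)$ with $p\geq1$. Then every effective Tate twist of an
irreducible Hodge structure in the cohomology of $A$ embeds in the cohomology of
an abelian variety. In particular, $A$ is dominated by abelian varieties.
\end{theorem}

\begin{proof}
The representation $W$ of Proposition~\ref{weightone} satisfies (a), and by
Lemma~\ref{cartan} it satisfies (b). Apply Theorem~\ref{criterion}.
\end{proof}

\begin{remark}
Irreducibility can be dropped when the twist has weight $n>0$. Indeed, the twist
is a direct sum of irreducible ones, and $H^n(X,\bQ)\oplus H^n(Y,\bQ)$ embeds in
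$H^n(X\times Y,\bQ)$. In weight zero, an effective Hodge structure is just a sum
of copies of $\bQ$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abd97}
S.~Abdulali, \emph{Abelian varieties and the general Hodge conjecture},
Compositio Math. \textbf{109} (1997), 341--355.

\bibitem{AbdIII}
S.~Abdulali, \emph{Hodge structures on abelian varieties of type III},
Ann. of Math. (2) \textbf{155} (2002), 915--928.

\bibitem{AbdCM}
S.~Abdulali, \emph{Hodge structures of CM-type},
J. Ramanujan Math. Soc. \textbf{20} (2005), 155--162; arXiv:math/0601052.

\bibitem{AbdIV}
S.~Abdulali, \emph{Tate twists of Hodge structures arising from abelian
varieties of type IV}, arXiv:1203.4857.

\bibitem{AbdSU}
S.~Abdulali, \emph{Hodge structures associated to $SU(p,1)$}, arXiv:1203.4016.

\bibitem{Del79}
P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et
techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math.
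\textbf{33}, Part~2, Amer. Math. Soc., 1979, 247--289.

\bibitem{Del82}
P.~Deligne, \emph{Hodge cycles on abelian varieties} (notes by J.~S. Milne),
Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math.
\textbf{900}, Springer, 1982, 9--100.

\bibitem{Del87}
P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie},
Discrete Groups in Geometry and Analysis, Progr. Math. \textbf{67},
Birkh\"auser, 1987, 1--19.

\bibitem{vG}
B.~van Geemen, \emph{Half twists of Hodge structures of CM-type},
J. Math. Soc. Japan \textbf{53} (2001), 813--833.

\bibitem{Gro}
A.~Grothendieck, \emph{Hodge's general conjecture is false for trivial reasons},
Topology \textbf{8} (1969), 299--303.

\bibitem{Sat65}
I.~Satake, \emph{Holomorphic imbeddings of symmetric domains into a Siegel
space}, Amer. J. Math. \textbf{87} (1965), 425--461.

\bibitem{Sat67}
I.~Satake, \emph{Symplectic representations of algebraic groups satisfying a
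certain analyticity condition}, Acta Math. \textbf{117} (1967), 215--279.

\end{thebibliography}

\end{document}
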